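\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\title[Stability for the damped Boussinesq equations]{A short proof of the stability of linear stratification for the damped Boussinesq equations in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro, C\'ordoba and Lear proved that linear stratification is asymptotically stable for the two-dimensional Boussinesq equations with velocity damping in a periodic strip, under compatible perturbations that are small in $H^m$, $m\ge17$. We give a short, self-contained proof that uses one $L^2$ inequality twice. Applied to derivatives of the solution, it gives global existence, with no decay estimate needed. Applied to the velocity and the horizontal fluctuation of the temperature, it gives the decay. The proof works for every integer $m\ge3$ and gives the rate $(1+t)^{-(m-s)/2}$ in $H^s$.
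\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\T\times[-1,1]$, where $\T=\R/2\pi\Z$. We consider the Boussinesq equations with velocity damping, with gravity normalised to $1$ as in \cite{CCL}. If the temperature is written as $\varrho=y+\rho$, they read
\begin{equation}\label{B}
u_t+u\cdot\nabla u+u+\nabla P=\rho e_2,\qquad
\rho_t+u\cdot\nabla\rho+u_2=0,\qquad \dv u=0,
\end{equation}
with $u_2=0$ on $\p\Omega$. The initial velocity is always divergence free. Let $\tilde\rho(y,t)$ be the average of $\rho$ in $x$, and let $\bar\rho=\rho-\tilde\rho$. The spaces of \cite{CCL} are
\begin{align*}
X^m&=\{f\in H^m(\Omega):\ \p_y^nf|_{\p\Omega}=0\text{ for all even }n<m\},\\
Y^m&=\{f\in H^m(\Omega):\ \p_y^nf|_{\p\Omega}=0\text{ for all odd }n<m\},
\end{align*}
and $\mathbb X^m=Y^m\times X^m$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$. For integers $k\ge1$ we put
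\[
\|f\|_k^2=\|f\|^2+\|\p_x^kf\|^2+\|\p_y^kf\|^2 .
\]
This norm is equivalent to the $H^k$ norm on a torus, by Plancherel's theorem, and on $X^k$ and $Y^k$, by the reflection in Section~\ref{s:pre}.

In \cite{CCL} the size of a solution is measured by the energy $\mathfrak E$, where
\[
2\mathfrak E=\|u\|_{H^\kappa}^2+\|\rho\|_{H^\kappa}^2+\|u_t\|_{H^\kappa}^2+\|u_2\|_{H^\kappa}^2
+\|\p^{\kappa+1}\rho\|^2+\int_\Omega(1+\tilde\rho_y)\,|\p^{\kappa+1}u|^2 .
\]
Here $\p^{\kappa+1}$ collects all derivatives of order $\kappa+1$. As in \cite[\S5.1]{CCL}, the weight $1+\tilde\rho_y$ is understood to be nonnegative. The main result of that paper is the following.

\begin{thmA}[{\cite[Theorem 7.1]{CCL}}]
Let $\gamma>4$ and $\kappa\ge6+2\gamma$ be integers. There are $\varepsilon_0,C>0$ such that, if $(u_0,\rho_0)\in\mathbb X^{\kappa+1}\times X^{\kappa+1}$ and $\mathfrak E(0)<\varepsilon^2\le\varepsilon_0^2$, then the solution of \eqref{B} is global and
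\[
\|\bar\rho(t)\|_{H^4}+\|u(t)\|_{H^4}\le\frac{C\varepsilon}{(1+t)^{\gamma/4}},\qquad
\|\tilde\rho(t)\|^2+\|\p_y^{\kappa+1}\tilde\rho(t)\|^2\le6\varepsilon^2 .
\]
\end{thmA}

In the notation of \cite{CCL}, the last sum of squares is written $\|\tilde\rho\|_{H^{\kappa+1}}$. The bound has to be read this way, as the steady states $u=0$, $\rho=\rho(y)$ show.

\subsection*{Known results}
The proof in \cite{CCL} uses two eigenfunction bases and a weighted energy estimate with nine groups of error terms. It then needs a decay theory for a second, variable-coefficient linearisation, Duhamel's formula, and two nested bootstrap arguments.

The best result we know in the strip is due to Jang and Kim \cite{JK}. They treat every dimension $d\ge2$ and all integers $m>2+d/2$, which here means $m\ge4$. They obtain the sharp rate $(1+t)^{-(m-s)/2}$ for the temperature in $H^s$, and faster rates for the velocity. Their proof combines energy estimates with a spectral analysis of the linearised system, Duhamel's formula and frequency splitting.

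On $\T\times\R$, with sufficiently strong damping, Bianchini and Conti \cite{BC} reach all real $m>2$, and they remark that their argument is likely to cover the strip. They use a good unknown, several anisotropic energies, and the method of rearrangements and time-averaged decay developed for the incompressible porous media (IPM) equation in \cite{Park,BJPW}. For the whole plane see \cite{Wan,BCP}.

In each of \cite{CCL,JK,BC}, the top-order estimate closes only after a quantity that controls $\|\p_yu_2\|_{L^\infty}$ has been proved integrable in time. For the IPM equation on $\R^2$, Li and Li \cite{LL} recently removed this requirement by means of a weighted energy.

\subsection*{What is new}
We give a short proof of the following stronger form of Theorem~A.

\begin{theorem}\label{main}
Let $m\ge3$ be an integer. There are $\delta,C>0$, depending only on $m$, with the following property. If $(u_0,\rho_0)\in\mathbb X^m\times X^m$ and $N_0:=(\|u_0\|_m^2+\|\rho_0\|_m^2)^{1/2}\le\delta$, then \eqref{B} has a unique solution $(u,\rho)\in C([0,\infty);\mathbb X^m\times X^m)$. For all $t\ge0$ it satisfies
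\begin{gather}
\|u(t)\|_m^2+\|\rho(t)\|_m^2\le2N_0^2,\label{bound}\\
\|u(t)\|_{H^s}+\|\bar\rho(t)\|_{H^s}\le CN_0(1+t)^{-(m-s)/2}\qquad(0\le s\le m).\label{decay}
\end{gather}
\end{theorem}

\begin{proof}[Theorem \ref{main} implies Theorem A]
Take $m=\kappa+1$. Since $\|\rho_0\|_m^2\le2\mathfrak E(0)<2\varepsilon^2$, the initial weight $1+\tilde\rho_y$ is at least $2/3$ if $\varepsilon_0$ is small. Hence $N_0^2\le3\mathfrak E(0)<3\varepsilon^2$. Now \eqref{bound} gives $\|\tilde\rho\|_m^2\le\|\rho\|_m^2\le6\varepsilon^2$. Estimate \eqref{decay} with $s=4$ gives the decay exponent $(\kappa-3)/2\ge\gamma+3/2>\gamma/4$.
\end{proof}

The main contribution is the proof. A single $L^2$ inequality (Lemma~\ref{key}) gives both \eqref{bound} and \eqref{decay}. The point is that a source term in the temperature equation is controlled by the dissipation whenever it is an $x$-derivative. Up to harmless remainders, every difficult term but one has this form, and a weight cancels the one exception. We need no spectral analysis, Duhamel formula, rearrangement or time-integrability estimate. The tools are Leibniz's rule, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, and interpolation. No result from the papers above is used.

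To our knowledge, the case $m=3$ of Theorem~\ref{main} is also new. We do not pursue the faster velocity rates of \cite{JK} or fractional $m$.

Several ingredients are known. The weight $(1+\rho_y)^{-2m}$, used with the norm $\|\cdot\|_m$, is the one Li and Li \cite{LL} use for IPM. They allow fractional $m$, and they estimate the resulting errors by power series and multilinear Fourier analysis. Here inequality \eqref{dual} does that work. Eliminating $\p_yu_2$ through a transport equation is also familiar from non-resistive magnetohydrodynamics; see for example \cite{RWXZ}. The cross term in Lemma~\ref{key} is the usual one for partially dissipative systems \cite{BZ}. Deducing algebraic decay from an energy inequality by interpolation goes back to Nash \cite{Nash}, and is done in this setting in \cite{Park,BC}.

\section{Preliminaries}\label{s:pre}

Fix $m\ge3$. All constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $m$. Let $\T^2=\T\times(\R/4\Z)$. The following local result is classical, and we include its proof in the appendix.

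\begin{lemma}\label{local}
For data in $H^m(\T^2)$, system \eqref{B} has a solution in $C([0,T];H^m(\T^2))$, where $T>0$ depends only on an upper bound for the norm of the data. Solutions in $C([0,T];H^m)$ are unique, both on $\T^2$ and on $\Omega$.
\end{lemma}

\subsection*{Removing the walls}
The reflection $y\mapsto2-y$ of $\T^2$ fixes the two walls $y=\pm1$. Extend the data to $\T^2$ so that $u_1$ is even and $u_2,\rho$ are odd under this reflection. The conditions defining $X^m$ and $Y^m$ say exactly that the $y$-derivatives of order less than $m$ of these extensions do not jump at the walls. In other words, the extensions belong to $H^m(\T^2)$. The velocity remains divergence free, and all squared norms double.

System \eqref{B} is invariant under
\[
(u_1,u_2,\rho,P)(x,y)\mapsto(u_1,-u_2,-\rho,P)(x,2-y).
\]
By uniqueness, the solution on $\T^2$ keeps its parity, so it restricts to a solution on $\Omega$ with values in $\mathbb X^m\times X^m$. It therefore suffices to prove Theorem~\ref{main} on $\T^2$, where we work from now on. The only consequence of parity that we shall use is that $u_2$ and $\rho$ have mean zero.

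\subsection*{Removing the pressure}
Let $\PP=I-\nabla\Delta^{-1}\dv$ be the orthogonal projection onto divergence-free fields. It commutes with derivatives. With $D_t=\p_t+u\cdot\nabla$, system \eqref{B} becomes
\begin{equation}\label{sys}
D_tu+u=v+z,\qquad D_t\rho+u_2=0,
\end{equation}
where
\[
v=\PP(\rho e_2),\qquad z=(I-\PP)(u\cdot\nabla u)=\nabla\Delta^{-1}\sum_{i,j}\p_iu_j\,\p_ju_i .
\]
We measure the size of the solution and its dissipation by
\[
N^2=\|u\|_m^2+\|\rho\|_m^2,\qquad K^2=\|u\|_m^2+\|v\|_m^2 .
\]
For $\xi\neq0$ we have $|\hat v(\xi)|=|\xi_1|\,|\hat\rho(\xi)|/|\xi|$, and $\bar\rho$ consists of the modes of $\rho$ with $|\xi_1|\ge1$. Therefore
\begin{equation}\label{v}
\|u\|_m+\|\rho_x\|_{m-1}\lesssim K\lesssim N,\qquad v=\PP(\bar\rho e_2),\qquad \|\bar\rho\|_{H^{-1}}\lesssim\|v\| .
\end{equation}

\subsection*{Products}
We have
\begin{equation}\label{prod}
\|\p^\alpha\phi\;\p^\beta\chi\|\lesssim\|\phi\|_{m-1}\|\chi\|_{m-1}\qquad\text{if }|\alpha|+|\beta|\le m-1 .
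\end{equation}
Indeed, the two factors together have at least $m-1\ge2$ derivatives to spare. So either one of them is in $H^2\subset L^\infty$, or both are in $H^1\subset L^4$. Let $\mathcal A=\{I,\p_x^m,\p_y^m\}$. Leibniz's rule and \eqref{prod}, applied to first derivatives, give
\begin{equation}\label{comm}
\|z\|_m\lesssim\|u\|_m^2,\qquad \|[A,u\cdot\nabla]\phi\|\lesssim\|u\|_m\|\phi\|_m\quad(A\in\mathcal A).
\end{equation}

Finally, $D_t$ obeys the product and chain rules, and $\frac d{dt}\int\phi=\int D_t\phi$ because $\dv u=0$. The appendix justifies our use of these rules for $H^m$ solutions.

\section{The basic inequality}

For a vector field $U$ and a function $r$, put
\[
Q(U,r)=\|U\|^2+\|r\|^2-\tfrac12(U_2,r).
\]
This lies between $\frac34$ and $\frac54$ times $\|U\|^2+\|r\|^2$.

\begin{lemma}\label{key}
Let $\dv U=0$ and $V=\PP(re_2)$, and suppose that
\[
D_tU+U=V+f,\qquad D_tr+U_2=g .
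\]
Then
\begin{equation}\label{Q}
\frac d{dt}Q(U,r)+\tfrac14\big(\|U\|^2+\|V\|^2\big)\le2(f,U)-\tfrac12(f_2,r)-\tfrac12(g,U_2)+2(g,r).
\end{equation}
Moreover, for every $G\in H^1$,
\begin{equation}\label{dual}
|(G_x,r)|\le\|\nabla G\|\,\|V\| .
\end{equation}
\end{lemma}

\begin{proof}
Every divergence-free field $Z$ satisfies $(Z_2,r)=(Z,V)$. The choice $Z=(-G_y,G_x)$ gives \eqref{dual}. The choices $Z=U$ and $Z=V$ give
\begin{align*}
\frac d{dt}\big(\|U\|^2+\|r\|^2\big)&=-2\|U\|^2+2(f,U)+2(g,r),\\
\frac d{dt}(U_2,r)&=\|V\|^2-(U,V)-\|U_2\|^2+(f_2,r)+(g,U_2).
\end{align*}
Subtract half of the second identity from the first, and use $(U,V)\le\frac12\|U\|^2+\frac12\|V\|^2$.
\end{proof}

\section{Global existence}\label{s:global}

Define
\[
w=(1+\rho_y)^{-2m},\qquad \E=\sum_{A\in\mathcal A}Q(Au,A\rho)+\int(w-1)(\p_y^m\rho)^2 .
\]

\begin{proposition}\label{lyap}
There is $\eta\in(0,1]$ such that, as long as $N\le\eta$,
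\[
\tfrac23N^2\le\E\le\tfrac43N^2\qquad\text{and}\qquad\E'\le-\tfrac18K^2 .
\]
\end{proposition}

\begin{proof}
Since $\|\rho_y\|_{L^\infty}\lesssim N$, we have $|w-1|\le\frac1{12}$ for small $\eta$. This gives the first claim. The chain rule, the embedding $H^1\subset L^4$ and \eqref{v} also give
\begin{equation}\label{w}
\|w-1\|_{L^\infty}+\|\nabla w\|_{L^4}\lesssim N,\qquad\|w_x\|_{L^4}\lesssim\|\rho_x\|_2\lesssim K .
\end{equation}

\emph{Step 1: all terms but one.} For each $A\in\mathcal A$, apply Lemma~\ref{key} to $(U,r)=(Au,A\rho)$. By \eqref{sys},
\[
V=Av,\qquad f=Az-[A,u\cdot\nabla]u,\qquad g=-[A,u\cdot\nabla]\rho .
\]
By \eqref{comm}, $\|f\|\lesssim K^2$ and $\|g\|\lesssim NK$. Also $\|U\|\le K$ and $\|r\|\le N$. So the first three terms on the right of \eqref{Q} are $O(NK^2)$. The fourth term vanishes for $A=I$. It is $O(NK^2)$ for $A=\p_x^m$, because then $\|r\|\le\|\rho_x\|_{m-1}\lesssim K$.

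From now on, $r$ and $g$ refer to $A=\p_y^m$. Summing over $A$, we obtain
\begin{equation}\label{J}
\E'+\tfrac14K^2\le CNK^2+J,\qquad J=2(g,r)+\frac d{dt}\int(w-1)r^2 .
\end{equation}
Put $h=\p_y^{m-1}u_1$. Since $\p_yu_2=-\p_xu_1$, we have $D_tr=g+h_x$, and so
\begin{equation}\label{J2}
J=\int(D_tw)\,r^2+2\big(wg+(w-1)h_x,\;r\big).
\end{equation}

\emph{Step 2: the structure of $g$.} By Leibniz's rule,
\[
g=-\sum_{j=1}^m\binom mj\Big(\p_y^ju_1\;\p_y^{m-j}\rho_x+\p_y^ju_2\;\p_y^{m-j}\rho_y\Big).
\]
For $j\ge2$, write $-\p_y^ju_2=\p_x\p_y^{j-1}u_1$ and pull $\p_x$ out of the product. This gives
\begin{equation}\label{g}
g=-m\,(\p_yu_2)\,r+F_x+R,
\end{equation}
where
\[
F=\sum_{j=2}^m\binom mj\p_y^{j-1}u_1\;\p_y^{m-j}\rho_y,\qquad
R=-\sum_{j=1}^m\binom{m+1}{j+1}\p_y^ju_1\;\p_y^{m-j}\rho_x .
\]
Each term of $F$ has $m-2$ derivatives falling on the pair $\p_yu_1,\rho_y$. Each term of $R$ has $m-1$ derivatives falling on the pair $\p_yu_1,\rho_x$. So \eqref{prod} and \eqref{v} give
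\begin{equation}\label{FR}
\|F\|_1\lesssim NK,\qquad\|R\|\lesssim K^2,\qquad\|h\|_1\lesssim K .
\end{equation}

\emph{Step 3: the cancellation.} Differentiating the equation for $\rho$ in $y$ gives
\[
D_t\rho_y=-(1+\rho_y)\,\p_yu_2-\rho_x\,\p_yu_1 .
\]
Hence
\begin{equation}\label{Dw}
D_tw=2mw\,\p_yu_2+S,\qquad S=\frac{2mw\,\rho_x\,\p_yu_1}{1+\rho_y},\qquad\|S\|_{L^\infty}\lesssim K^2 .
\end{equation}
Insert \eqref{g} and \eqref{Dw} into \eqref{J2}. The two terms $\pm2m\int w\,(\p_yu_2)\,r^2$ cancel. With $G=wF+(w-1)h$, what remains is
\[
J=\int Sr^2+2\big(wR-w_x(F+h),\;r\big)+2(G_x,r).
\]
By \eqref{FR}, $\|F+h\|_{L^4}\lesssim K$. So \eqref{w}, \eqref{FR} and \eqref{Dw} show that the first two terms are $O(NK^2)$. They also give
\[
\|\nabla G\|=\|w\nabla F+(w-1)\nabla h+(F+h)\nabla w\|\lesssim NK .
\]
By \eqref{dual}, $|(G_x,r)|\le\|\nabla G\|\,\|\p_y^mv\|\lesssim NK^2$. Thus $J=O(NK^2)$, and \eqref{J} gives the second claim for small $\eta$.
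\end{proof}

\begin{proof}[Proof of global existence and of \eqref{bound}]
Let $N_0\le\eta/2$. As long as $N\le\eta$, Proposition~\ref{lyap} gives
\[
N(t)^2\le\tfrac32\E(t)\le\tfrac32\E(0)\le2N_0^2\le\tfrac12\eta^2 .
\]
By continuity, $N$ never reaches $\eta$. By Lemma~\ref{local} the solution is global, and \eqref{bound} holds for all $t$.
\end{proof}

\section{Decay}

\begin{proof}[Proof of \eqref{decay}]
Apply Lemma~\ref{key} to $(U,r)=(u,\bar\rho)$. By \eqref{sys} and \eqref{v},
\[
V=v,\qquad f=z,\qquad g=-\tilde\rho_t-\tilde\rho_y\,u_2 .
\]
The stream function $\psi=\Delta^{-1}(\p_xu_2-\p_yu_1)$ satisfies $\psi_x=u_2$ and $\|\psi\|_1\lesssim\|u\|$. Since $\tilde\rho_t$ does not depend on $x$, it is orthogonal to both $u_2$ and $\bar\rho$.

We estimate the four terms on the right of \eqref{Q}. First, $(z,u)=0$ because $z$ is a gradient. Next, since $H^3\subset W^{1,\infty}$,
\begin{align*}
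(z_2,\bar\rho)&=(u\cdot\nabla u,\;\bar\rho e_2-v)=-\big(u,\;u\cdot\nabla(\bar\rho e_2-v)\big)=O(N\|u\|^2),\\
(g,u_2)&=-(\tilde\rho_y\,u_2,u_2)=O(N\|u\|^2).
\end{align*}
In the last term, $\tilde\rho_yu_2=(\tilde\rho_y\psi)_x$ is again an $x$-derivative. So \eqref{dual} gives
\[
|(g,\bar\rho)|\le\|\nabla(\tilde\rho_y\psi)\|\,\|v\|
\le\big(\|\tilde\rho_y\|_{L^\infty}\|\nabla\psi\|+\|\tilde\rho_{yy}\|_{L^4}\|\psi\|_{L^4}\big)\|v\|
\lesssim N\|u\|\,\|v\| .
\]
By \eqref{bound}, all these terms are absorbed by the left side of \eqref{Q} if $\delta$ is small. Write $W=(u,\bar\rho)$ and $L=Q(u,\bar\rho)$, so that $L$ is comparable to $\|W\|^2$. Using \eqref{v}, we obtain
\[
L'\le-\tfrac18\big(\|u\|^2+\|v\|^2\big)\le-c\,\|W\|_{H^{-1}}^2 .
\]
H\"older's inequality for Fourier series and \eqref{bound} give
\[
\|W\|^{2+2/m}\le\|W\|_{H^{-1}}^2\|W\|_{H^m}^{2/m}\lesssim N_0^{2/m}\|W\|_{H^{-1}}^2 .
\]
We may assume $N_0>0$. Then $\ell=L/N_0^2$ satisfies $\ell'\le-c\,\ell^{1+1/m}$, with a new constant $c>0$, and $\ell(0)\le\frac54$. Thus $(\ell^{-1/m})'\ge c/m$ as long as $\ell>0$, and so $\ell(t)\lesssim(1+t)^{-m}$. Finally, for $0\le s\le m$,
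\[
\|W\|_{H^s}\le\|W\|^{1-s/m}\|W\|_{H^m}^{s/m}\lesssim N_0(1+t)^{-(m-s)/2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}, and hence of Theorem~A.

\begin{remark}
By \eqref{B} and \eqref{decay}, $\|\rho_t\|\lesssim\|u\|\lesssim N_0(1+t)^{-m/2}$, which is integrable. So $\rho(t)$ converges in $L^2$, and hence in $H^s$ for every $s<m$. Since $\bar\rho\to0$, the limit depends on $y$ only.
\end{remark}

\appendix
\section{Standard local facts}

The arguments here are the usual ones for the Euler equations; compare \cite[Chapter~3]{MB}.

\subsection*{Calculus along the flow}
Let $u\in C([0,T];C^1(\T^2))$ be divergence free. Its flow $\Phi_t$ is $C^1$ and preserves area. Suppose that $\phi$ and the distribution $D_t\phi=\phi_t+\dv(u\phi)$ belong to $L^\infty_tL^2$. Testing against $\zeta\circ\Phi^{-1}$, with $\zeta$ smooth, shows that
\[
\p_t(\phi\circ\Phi)=(D_t\phi)\circ\Phi .
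\]
So $\phi\circ\Phi$ is Lipschitz in time with values in $L^2$. Composition with $\Phi_t^{-1}$ is a strongly continuous family of isometries of $L^2$, and therefore $\phi\in C_tL^2$.

By \eqref{sys} and \eqref{comm}, this applies to $Au$, $A\rho$ (for $A\in\mathcal A$) and $\bar\rho$ whenever the solution is bounded in $H^m$. It also applies to $\rho_y$, and both $\rho_y$ and $D_t\rho_y$ are bounded functions. After the change of variables $\Phi_t$, every time differentiation above is thus the ordinary product or chain rule. The functionals are locally Lipschitz in $t$, and the identities hold for almost every $t$.

\begin{proof}[Proof of Lemma \ref{local}]
Let $\Pi_n$ be the projection onto the Fourier modes $|\xi|\le n$. In its range, solve the ordinary differential equations
\[
u_t+\Pi_n\PP(u\cdot\nabla u)+u=\PP(\rho e_2),\qquad\rho_t+\Pi_n(u\cdot\nabla\rho)+u_2=0,
\]
with data $\Pi_n(u_0,\rho_0)$. Apply $A\in\mathcal A$, pair with $(Au,A\rho)$, and sum. The coupling terms cancel, and \eqref{comm} gives $(N^2)'\le CN^3$. So the approximations are bounded in $L^\infty_tH^m$, and their time derivatives in $L^\infty_tH^{m-1}$, on an interval $[0,T]$ that depends only on a bound for the data. By the Rellich and Arzel\`a--Ascoli theorems and interpolation, a subsequence converges in $C_tH^{m-1/2}\subset C_tC^1$. The limit is a solution in $L^\infty_tH^m$. It belongs to $C_tH^m$ by the preceding paragraphs.

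For uniqueness, let $W$ be the difference of two solutions, one of which is $(u,\rho)$. In the $L^2$ estimate for $W$ the pressure and transport terms vanish. This is true on $\Omega$ as well, because both velocities are tangent to the walls. Hence $\frac d{dt}\|W\|^2\lesssim\|\nabla(u,\rho)\|_{L^\infty}\|W\|^2$, and Gr\"onwall's lemma gives $W=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} K. Beauchard and E. Zuazua, \emph{Large time asymptotics for partially dissipative hyperbolic systems}, Arch. Ration. Mech. Anal. 199 (2011), 177--227.

\bibitem{BC} R. Bianchini and V. Conti, \emph{Sharp asymptotic stability of the 2D Boussinesq equations with damped velocity and relaxation towards IPM}, arXiv:2612.07678.

\bibitem{BCP} R. Bianchini, T. Crin-Barat and M. Paicu, \emph{Relaxation approximation and asymptotic stability of stratified solutions to the IPM equation}, arXiv:2210.02118.

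\bibitem{BJPW} R. Bianchini, M. J. Jo, J. Park and S. Wang, \emph{Sharp asymptotic stability of the incompressible porous media equation}, arXiv:2505.05165.

\bibitem{CCL} \'A. Castro, D. C\'ordoba and D. Lear, \emph{On the asymptotic stability of stratified solutions for the 2D Boussinesq equations with a velocity damping term}, Math. Models Methods Appl. Sci. 29 (2019), 1227--1277. Numbering refers to arXiv:1805.05179.

\bibitem{JK} J. Jang and J. Kim, \emph{Asymptotic stability and sharp decay rates to the linearly stratified Boussinesq equations in horizontally periodic strip domain}, arXiv:2211.13404.

\bibitem{LL} S. Li and Y. Li, \emph{Sharp asymptotic stability of the incompressible porous medium equation on the whole plane}, arXiv:2611.14130.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

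\bibitem{Park} J. Park, \emph{Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure}, arXiv:2403.14187.

\bibitem{RWXZ} X. Ren, J. Wu, Z. Xiang and Z. Zhang, \emph{Global existence and decay of smooth solution for the 2-D MHD equations without magnetic diffusion}, J. Funct. Anal. 267 (2014), 503--541.

\bibitem{Wan} R. Wan, \emph{Global well-posedness for the 2D Boussinesq equations with a velocity damping term}, arXiv:1708.02695.

\end{thebibliography}

\end{document}
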